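\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sdist}{\mathbf{s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\let\div\relax
\DeclareMathOperator{\div}{div}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Uniqueness and stability via Stokes' formula]{Uniqueness and stability
for surface diffusion\\ via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

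\begin{abstract}
We give a short proof of the weak-strong uniqueness and stability theorem of
Kroemer and Laux for surface diffusion. The velocity of the smooth solution is
extended as the divergence of an explicit skew-symmetric matrix field, so that
Stokes' formula replaces all auxiliary elliptic problems. The argument covers
smooth solutions in every dimension, with a constant that does not depend on
the weak solution.

\medskip
\noindent\textbf{MSC 2020}: 53E40 (primary); 35A02; 35B35 (secondary)
\end{abstract}

\maketitle

\section{Introduction}

A heated solid changes its shape as atoms migrate along its boundary
$\Sigma(t)=\partial\Omega(t)\subset\R^d$. In the model of
Mullins~\cite{Mullins}, the normal velocity $V$, the flux of atoms $j$ and the
mean curvature $H$ are linked by $V=-\div_{\Sigma}j$ and $j=-\nabla_\Sigma H$.
Eliminating the flux, one arrives at the surface diffusion equation
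\begin{equation}\label{eq:sd}
  V=\Delta_{\Sigma(t)}H\quad\text{on }\Sigma(t).
\end{equation}

Classical solutions of~\eqref{eq:sd} exist for a short time, and those
starting near a sphere converge to a sphere, see Escher, Mayer and
Simonett~\cite{EMS}. Acerbi, Fusco, Julin and Morini~\cite{AFJM} and Diana,
Fusco and Mantegazza~\cite{DFM} prove asymptotic stability of strictly stable
periodic configurations. For general data one has to reckon with changes of
topology, see for instance~\cite{Wheeler} on pinch-off. This motivates
generalized solutions and raises the question whether they agree with the
classical one while it exists. Cicalese, Fusco, Julin and Kubin~\cite{CFJK}
answer it for a minimizing movements scheme in three dimensions.

We are concerned with weak solutions based on the fact that~\eqref{eq:sd} is
the $H^{-1}$ gradient flow of the area~\cite{CT}, which can be expressed by
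\[
  \frac{d}{dt}\Ha^{d-1}(\Sigma(t))
  \leq-\frac12\int_{\Sigma(t)}|\nabla_\Sigma H|^2+|j|^2\,d\Ha^{d-1}.
\]
Kroemer and Laux~\cite{KL} introduced such solutions among sets of finite
perimeter. They showed that, within this class, stationary surfaces are unique
and stable in every dimension, and that arbitrary smooth solutions are unique
and stable in the plane. Their proof, the only one we know of, uses the
relative energy and the gradient flow calibrations of Fischer, Hensel, Laux
and Simon~\cite{FHLS}, which have precursors in~\cite{JS,FH}.

The method needs extensions $\xi$ and $B$ of the normal and the velocity of
the smooth solution, and one has to measure $\nu\cdot B$ in $H^{-1}$ of the
weak surface $\Sigma$, whose normal is $\nu$. In~\cite{KL}, the field $B$
comes from a Neumann problem and Schauder theory, following Laux~\cite{Laux}.
Then a Poisson equation for $\nu\cdot B$ is solved on each Jordan curve
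in~$\Sigma$. Its solution is estimated by a Poincar\'e inequality on
rectifiable sets, and the averages of $\nu\cdot B$ are handled by the
Gauss--Bonnet theorem and a separate analysis of small curves.

Our observation is that none of these steps is needed if one chooses
\[
  B\coloneqq\nabla\cdot A,\qquad
  A\coloneqq\nabla h\otimes\xi-\xi\otimes\nabla h,\qquad
  h\coloneqq\nabla\cdot\xi .
\]
Since $A$ is skew-symmetric, Stokes' formula says that
$\nu\cdot B=\div_\Sigma(A\nu)$ on \emph{every} boundary~$\Sigma$. So an
explicit flux is available for $\nu\cdot B$. This flux differs from
$\nabla_\Sigma h$ by $O(|\nu-\xi|)$ pointwise, and the square of this error is
exactly what the relative energy controls. The result,
Theorem~\ref{thm:main}, contains Theorems~1 and~2 of~\cite{KL} and extends the
latter to all dimensions.

The remaining ingredients are borrowed, and we reprove them in the form we
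need. The two error functionals, their coercivity and the transport estimates
come from~\cite{FHLS,Laux}, as does the use of Stokes' formula with a constant
test function. The completion of three squares is that of~\cite{KL}. Writing a
solenoidal field in terms of a skew-symmetric potential is classical. What is
new is the choice of $A$ and the use of $A\nu$ in place of the gradient of a
potential on $\Sigma$.

One point in the definition of weak solutions calls for care. In~\cite{KL},
Sobolev functions on $\Sigma$ are described both by an integration by parts
identity and as limits of smooth functions. On singular surfaces the two
descriptions are not equivalent. We use a relaxed form of the second.
Section~\ref{sec:example}, which plays no role in the proof, shows that with
the first alone the stability estimate would be false.

\section{Definitions and notation}\label{sec:def}

For a set of finite perimeter $\Omega\subset\R^d$, $d\geq2$, we denote by
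$\Sigma=\partial^*\Omega$ the reduced boundary and by $\nu$ the outer unit
normal, and we abbreviate $dS=d\Ha^{d-1}$. The only result about such sets
that we need is Gauss' theorem~\cite{Maggi},
\[
  \int_\Omega\nabla\cdot X\,dx=\int_\Sigma\nu\cdot X\,dS
  \quad\text{for all }X\in C^1_c(\R^d;\R^d).
\]
We write $(\nabla X)v=(v\cdot\nabla)X$,
$\div_\Sigma X=\nabla\cdot X-\nu\cdot(\nabla X)\nu$ and
$\nabla_\Sigma u=\nabla u-(\nu\cdot\nabla u)\nu$. For vectors $a,b$ and a
matrix field $M$ we set
\[
  (a\wedge b)_{ik}\coloneqq a_ib_k-b_ia_k,\qquad
  (\nabla\cdot M)_k\coloneqq\sum_i\partial_iM_{ik}.
\]

We say that $u\in H^1(\Sigma)$, with gradient $\nabla_\Sigma u$, if there are
$u_n\in C_c^\infty(\R^d)$ such that $u_n\to u$ and
$\nabla_\Sigma u_n\to\nabla_\Sigma u$ in $L^2(\Sigma)$. It costs nothing to
ask for this only piecewise. We write $u\in\dot H^1(\Sigma)$ if, up to null
sets, $\Sigma$ is the disjoint union of at most countably many reduced
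boundaries $\Sigma_k=\partial^*\Omega_k$ with outer normal $\nu$, such that
$u\in H^1(\Sigma_k)$ for every $k$ and the gradients together form a field
$\nabla_\Sigma u\in L^2(\Sigma;\R^d)$.

\begin{definition}[Smooth solution]\label{def:strong}
A smooth solution is an evolving family of closed hypersurfaces
$\Sigma^*(t)=\partial\Omega^*(t)$, $t\in[0,T^*]$, with $\Omega^*(t)$ open and
bounded, such that $\Sigma^*(t)$ is of class $C^{6,\alpha}$ and the normal
velocity $V^*$ is of class $C^{2,\alpha}$, uniformly in $t$, and
$V^*=\Delta_{\Sigma^*}H^*$.
\end{definition}

\begin{definition}[Weak solution]\label{def:weak}
A weak solution is a family of sets of finite perimeter $\Omega(t)$,
$t\in[0,T)$, together with functions
$H(\cdot,t)\in\dot H^1(\Sigma(t))$ and vector fields
$j(\cdot,t)\in L^2(\Sigma(t);\R^d)$, defined for a.e.\ $t$ and depending
measurably on $t$, with the following properties.
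\begin{enumerate}[(i)]
\item For a.e.\ $t$, the function $H(\cdot,t)$ is integrable on bounded
  subsets of $\Sigma(t)$, and for all $X\in C^1_c(\R^d;\R^d)$
  \begin{equation}\label{eq:curv}
    \int_{\Sigma(t)}\div_\Sigma X\,dS=\int_{\Sigma(t)}H\,\nu\cdot X\,dS.
  \end{equation}
\item For all $g\in C^1_c(\R^d\times[0,T])$ and a.e.\ $T'\in(0,T)$
  \begin{equation}\label{eq:cont}
    \int_{\Omega(T')}g\,dx-\int_{\Omega(0)}g\,dx
    =\int_0^{T'}\bigg(\int_{\Omega(t)}\partial_tg\,dx
      +\int_{\Sigma(t)}j\cdot\nabla_\Sigma g\,dS\bigg)dt.
  \end{equation}
\item For a.e.\ $T'\in(0,T)$
  \begin{equation}\label{eq:edi}
    \Ha^{d-1}(\Sigma(T'))
    +\frac12\int_0^{T'}\!\!\int_{\Sigma(t)}|\nabla_\Sigma H|^2+|j|^2\,dS\,dt
    \leq\Ha^{d-1}(\Sigma(0)).
  \end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:compare}
This class contains the weak solutions of~\cite[Def.~2]{KL}. There the
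velocity is $V=\Delta_\Sigma\varphi_V$ at almost every time, so we may take
$j=-\nabla_\Sigma\varphi_V$. The time-integrated version of~\eqref{eq:curv}
stated there gives ours upon testing with $\eta(t)X(x)$, for $X$ in a
countable dense family. The density bound~(v) of that definition is not
needed.

As for the curvature, \cite[Rems.~1 and~2]{KL} place $H$ in the
$H^1$-closure of $C_c^\infty(\R^d)$. In view of Section~\ref{sec:example}, we
regard this as part of the definition; it is the case of a single piece
$\Sigma_1=\Sigma$. A curvature that is only $H^1$ on each Jordan curve of a
planar boundary is admissible as well, with $\Omega_k$ the interior or the
exterior of that curve.
\end{remark}

The proof rests on the following form of Stokes' formula.

\begin{lemma}\label{lem:stokes}
Let $\Omega$ have finite perimeter and let $M\in C^2_c(\R^d;\R^{d\times d})$
be skew-symmetric. Let $u\in C^2(\R^d)$, or let $u\in\dot H^1(\Sigma)$ be
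integrable on bounded subsets of $\Sigma$. Then
\begin{equation}\label{eq:stokes}
  \int_\Sigma u\,\nu\cdot(\nabla\cdot M)\,dS
  =-\int_\Sigma\nabla_\Sigma u\cdot M\nu\,dS.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in C^2(\R^d)$. By skew-symmetry,
$\sum_{i,k}\partial_k\partial_i(uM_{ik})=0$. Hence Gauss' theorem for
$X=\nabla\cdot(uM)$ gives
\[
  0=\int_\Sigma u\,\nu\cdot(\nabla\cdot M)+\nabla u\cdot M\nu\,dS.
\]
As $\nu\cdot M\nu=0$, we may replace $\nabla u$ by $\nabla_\Sigma u$. The
identity passes to limits in $H^1(\Sigma)$. For $u\in\dot H^1(\Sigma)$ we
apply it on each $\Sigma_k$ and sum over $k$.
\end{proof}

Next we recall the error functionals of~\cite{KL}. Let $\sdist(\cdot,t)$ be
the signed distance to $\Sigma^*(t)$, negative in $\Omega^*(t)$, and let
$\U_\delta\coloneqq\{|\sdist|<\delta\}$. We use the following standard facts,
see~\cite{Ambrosio}. If $\delta>0$ is small, then $\nabla^k\sdist$ for
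$k\leq6$ and $\nabla^k\partial_t\sdist$ for $k\leq2$ are bounded and
continuous in $\U_{2\delta}$. In this set, with $\pi^*$ the nearest point
projection onto $\Sigma^*(t)$ and $\nu^*$ the outer normal,
\[
  \nabla\sdist=\nu^*\circ\pi^*,\qquad\partial_t\sdist=-V^*\circ\pi^*,
\]
and $\Delta\sdist=H^*$ on $\Sigma^*$.

We fix such a $\delta<1$ and two smooth profiles. The cutoff
$\zeta\colon\R\to[0,1]$ equals $1-z^2$ for $|z|\leq\delta/2$, vanishes for
$|z|\geq\delta$, and is less than $1$ for $z\neq0$. The truncation $\theta$ is
odd, positive on $(0,\infty)$, and equals $z$ on $[0,\delta/2]$ and $\delta$
on $[\delta,\infty)$. With
\[
  \xi\coloneqq\zeta(\sdist)\nabla\sdist,\qquad\vartheta\coloneqq\theta(\sdist),
\]
the relative energy and the volume error are
\[
  \E(t)\coloneqq\int_{\Sigma(t)}1-\nu\cdot\xi\,dS,\qquad
  \F(t)\coloneqq\int_{\R^d}(\chi-\chi^*)\vartheta\,dx
  =\int_{\R^d}|\chi-\chi^*||\vartheta|\,dx,
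\]
where $\chi=\chi_{\Omega(t)}$ and $\chi^*=\chi_{\Omega^*(t)}$. In this section
and the next, the constants $C$ and those implicit in $O(\cdot)$ depend only
on $\Sigma^*$ and the two profiles.

\begin{lemma}\label{lem:coercive}
On the reduced boundary $\Sigma$ of any set of finite perimeter,
\begin{equation}\label{eq:coercive}
  |\nu-\xi|^2+|\xi\cdot(\nu-\xi)|+\min\{\sdist^2,\delta^2\}
  +|\nabla_\Sigma\vartheta|^2\leq C(1-\nu\cdot\xi).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nu-\xi|^2+(1-|\xi|^2)=2(1-\nu\cdot\xi)$, and both terms on the left
are non-negative. This bounds the first three quantities, since
$\xi\cdot(\nu-\xi)=(1-|\xi|^2)-(1-\nu\cdot\xi)$ and
$\min\{\sdist^2,\delta^2\}\leq C(1-|\xi|^2)$. The last quantity vanishes
outside $\U_\delta$, and in $\U_\delta$ we use
$|\nabla_\Sigma\sdist|^2=1-(\nu\cdot\nabla\sdist)^2
\leq1-(\nu\cdot\xi)^2\leq2(1-\nu\cdot\xi)$.
\end{proof}

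\section{Stability of surface diffusion in any dimension}\label{sec:proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\Sigma^*$ be a smooth solution as in
Definition~\ref{def:strong}. There is a constant $C<\infty$, depending only on
$\Sigma^*$ and the fixed profiles, such that every weak solution as in
Definition~\ref{def:weak} satisfies
\begin{equation}\label{eq:main}
  \E(T')+\F(T')\leq e^{CT'}\big(\E(0)+\F(0)\big)
  \quad\text{for a.e.\ }T'\in[0,\min\{T,T^*\}].
\end{equation}
Consequently, if $\Omega(0)$ and $\Omega^*(0)$ differ by a Lebesgue null set,
then so do $\Omega(t)$ and $\Omega^*(t)$ for a.e.\ $t\in[0,\min\{T,T^*\}]$.
\end{theorem}

For the proof we define
\begin{equation}\label{eq:AB}
  h\coloneqq\nabla\cdot\xi,\qquad A\coloneqq\nabla h\wedge\xi,\qquad
  B\coloneqq\nabla\cdot A,\qquad D_t\coloneqq\partial_t+B\cdot\nabla.
\end{equation}
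The fields $h$, $A$, $B$ vanish outside $\U_\delta$ and involve at most two,
three and four derivatives of $\sdist$, respectively. Hence $h$ is $C^1$ in
space-time, and all three are bounded in $C^2(\R^d)$ uniformly in time. Since
$A$ is skew-symmetric, $\nabla\cdot B=0$. All the estimates we need are
pointwise.

\begin{lemma}\label{lem:calibration}
We have $|D_t\vartheta|\leq C|\vartheta|$ in $\R^d\times[0,T^*]$. On the
reduced boundary $\Sigma$ of any set of finite perimeter,
\begin{align}
  |A\nu-\nabla_\Sigma h|^2&\leq C(1-\nu\cdot\xi),\label{eq:flux}\\
  \big|\nu\cdot D_t\xi+\nu\cdot(\nabla B)(\nu-\xi)\big|
  &\leq C(1-\nu\cdot\xi).\label{eq:transport}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla_\Sigma h=(\nabla h\wedge\nu)\nu$, we have
\[
  A\nu-\nabla_\Sigma h=\big(\nabla h\wedge(\xi-\nu)\big)\nu,
\]
and~\eqref{eq:flux} follows from~\eqref{eq:coercive}.

On $\Sigma^*$ we have $\xi=\nu^*$ and $h=H^*$, so the same identity gives
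$A\nu^*=\nabla_{\Sigma^*}H^*$. By Lemma~\ref{lem:stokes}, for all
$u\in C^2(\R^d)$,
\[
  \int_{\Sigma^*}u\,\nu^*\cdot B\,dS
  =-\int_{\Sigma^*}\nabla_{\Sigma^*}u\cdot\nabla_{\Sigma^*}H^*\,dS
  =\int_{\Sigma^*}u\,V^*\,dS.
\]
Thus $\nu^*\cdot B=V^*$. In other words, $r\coloneqq D_t\sdist$ vanishes on
$\Sigma^*$, and so $\nabla r$ is normal there. As $r$ has two bounded space
derivatives, comparing the values at $x$ and $\pi^*(x)$ yields
\[
  r=O(|\sdist|),\qquad\nabla r=\lambda\nabla\sdist+O(|\sdist|)
  \quad\text{in }\U_\delta,
\]
with the bounded function $\lambda=(\nu^*\cdot\nabla r)\circ\pi^*$. Note that
$\nabla r=D_t\nabla\sdist+(\nabla B)^T\nabla\sdist$. The chain rule therefore
gives, in $\U_\delta$,
\begin{align*}
  D_t\vartheta&=\theta'(\sdist)\,r=O(|\vartheta|),\\
  \xi\cdot D_t\xi&=\zeta(\sdist)\zeta'(\sdist)\,r=O(\sdist^2),\\
  D_t\xi+(\nabla B)^T\xi&=\zeta'(\sdist)\,r\,\nabla\sdist+\zeta(\sdist)\nabla r
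  =\lambda\xi+O(|\sdist|).
\end{align*}
The first line is the claim on $\vartheta$. With $w\coloneqq\nu-\xi$, the
expression in~\eqref{eq:transport} equals
\[
  w\cdot(\nabla B)w+w\cdot\big(D_t\xi+(\nabla B)^T\xi\big)+\xi\cdot D_t\xi
  =O\big(|w|^2+|\xi\cdot w|+\sdist^2\big),
\]
and we conclude by~\eqref{eq:coercive}. Outside $\U_\delta$, both this
expression and $D_t\vartheta$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $T=T^*$, and that $|\Omega(0)|<\infty$, as otherwise
$\F(0)=\infty$. Take $g(x)=\eta(x/n)$ in~\eqref{eq:cont}, where $\eta$ is a
radially non-increasing cutoff with $\eta(0)=1$. By~\eqref{eq:edi} the flux
term is of order $1/n$, so $|\Omega(t)|=|\Omega(0)|$ for a.e.\ $t$. Hence
$\E+\F$ is essentially bounded, and we may add constants to the test functions
in~\eqref{eq:cont}. In particular
\[
  f\coloneqq h-\vartheta
\]
is admissible, because $f+\delta$ has compact support.

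By Gauss' theorem,
\[
  \E+\F=\Ha^{d-1}(\Sigma)-\int_\Omega f\,dx-\int_{\Omega^*}\vartheta\,dx.
\]
We apply~\eqref{eq:edi} to the first term and~\eqref{eq:cont} to the second,
noting that $\int_\Omega\partial_th\,dx=\int_\Sigma\nu\cdot\partial_t\xi\,dS$.
The last integral has the derivative $\int_{\Omega^*}\partial_t\vartheta\,dx$,
since $\vartheta=0$ on $\Sigma^*$. Thus, for a.e.\ $T'$,
\begin{equation}\label{eq:integral}
  \E(T')+\F(T')\leq\E(0)+\F(0)+\int_0^{T'}I(t)\,dt,
\end{equation}
where
\[
  I\coloneqq-\int_\Sigma\Big(\frac12|\nabla_\Sigma H|^2+\frac12|j|^2
    +j\cdot\nabla_\Sigma f+\nu\cdot\partial_t\xi\Big)dS
    +\int_{\R^d}(\chi-\chi^*)\partial_t\vartheta\,dx.
\]

We estimate $I$ at a fixed time at which~\eqref{eq:curv} holds. Because
$\nabla\cdot B=0$, we have
\begin{align*}
  \int_\Sigma H\,\nu\cdot B\,dS&=-\int_\Sigma\nu\cdot(\nabla B)\nu\,dS,\\
  -\int_\Sigma h\,\nu\cdot B\,dS
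  &=\int_\Sigma\nu\cdot(\nabla B)\xi-\nu\cdot(B\cdot\nabla)\xi\,dS,\\
  \int_\Sigma\vartheta\,\nu\cdot B\,dS
  &=\int_{\R^d}(\chi-\chi^*)\,B\cdot\nabla\vartheta\,dx.
\end{align*}
The first identity is~\eqref{eq:curv}. The second is Lemma~\ref{lem:stokes}
with $u=1$ and $M=\xi\wedge B$, for which
$\nabla\cdot M=hB+(\nabla B)\xi-(B\cdot\nabla)\xi$. The third is Gauss'
theorem for $\vartheta B$ on $\Omega$ and on~$\Omega^*$. By
Lemma~\ref{lem:stokes} with $M=A$, the left-hand sides add up to
\[
  \int_\Sigma(H-f)\,\nu\cdot B\,dS
  =-\int_\Sigma(\nabla_\Sigma H-\nabla_\Sigma f)\cdot A\nu\,dS.
\]
We add the three right-hand sides to $I$, subtract this sum, and complete the
squares:
\begin{equation}\label{eq:identity}
\begin{split}
  I={}&-\frac12\int_\Sigma|\nabla_\Sigma H-A\nu|^2\,dS
      -\frac12\int_\Sigma|j+\nabla_\Sigma f|^2\,dS
      +\frac12\int_\Sigma|A\nu-\nabla_\Sigma f|^2\,dS\\
     &-\int_\Sigma\big(\nu\cdot D_t\xi+\nu\cdot(\nabla B)(\nu-\xi)\big)\,dS
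      +\int_{\R^d}(\chi-\chi^*)D_t\vartheta\,dx.
\end{split}
\end{equation}
The first two terms are non-positive. The third is at most $C\E$
by~\eqref{eq:flux} and the bound on $\nabla_\Sigma\vartheta$
in~\eqref{eq:coercive}. By Lemma~\ref{lem:calibration}, the fourth is at most
$C\E$ and the fifth at most $C\F$. So $I\leq C(\E+\F)$, and Gronwall's
inequality turns~\eqref{eq:integral} into~\eqref{eq:main}.

Finally, if the initial sets agree, then $\E(0)=\F(0)=0$. Hence $\F(t)=0$ for
a.e.\ $t$. Since $\vartheta\neq0$ off $\Sigma^*$, this means that
$\chi=\chi^*$ almost everywhere.
\end{proof}

\begin{remark}
With $\vartheta$ replaced by $0$, the same computation gives
$\E(T')\leq e^{CT'}\E(0)$, so the relative energy is stable by itself.
\end{remark}

\section{Instability for a weaker notion of gradient}\label{sec:example}

In~\cite{KL}, the gradient of a function $u$ on $\Sigma$ is first introduced
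by the identity
\begin{equation}\label{eq:ibp}
  \int_\Sigma X\cdot\nabla_\Sigma u\,dS
  =\int_\Sigma u\,(H\nu\cdot X-\div_\Sigma X)\,dS
  \quad\text{for all }X\in C^1_c(\R^d;\R^d),
\end{equation}
and the resulting space is then identified with the closure of
$C_c^\infty(\R^d)$. Such identities are known to define a rather large class
on singular surfaces, see Menne~\cite[8.27]{Menne}. The following example
shows that~\eqref{eq:ibp} alone cannot support the stability estimate
of~\cite[Thm.~2]{KL}, which explains the reading adopted in
Remark~\ref{rem:compare}.

\begin{proposition}
Let $d=2$ and let $\Sigma^*$ be a smooth solution such that $\Omega^*(0)$ is
strictly convex and not a disc. There are bounded sets $\Omega_N$ with the same
perimeter as $\Omega^*(0)$, whose boundaries consist of finitely many segments
and circular arcs, such that:
\begin{enumerate}[(i)]
\item the curvature $H$ satisfies~\eqref{eq:curv}, and~\eqref{eq:ibp} holds
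  for $u=H$ with $\nabla_\Sigma H=0$;
\item for the constant evolutions $\Omega(t)=\Omega_N$ we have
  $\E(0)+\F(0)\to0$ as $N\to\infty$, whereas $\F(t)$ has a positive limit for
  every small $t>0$.
\end{enumerate}
\end{proposition}

By (i), these constant evolutions, with $V=\varphi_V=0$, would be weak
solutions in the sense of~\cite{KL} if $\nabla_\Sigma H$ were only required to
satisfy~\eqref{eq:ibp}.

\begin{proof}
Integration by parts on each arc shows that (i) holds provided that at every
vertex
\begin{equation}\label{eq:balance}
  \sum_kz_k=0\quad\text{and}\quad\sum_kH_kz_k=0.
\end{equation}
Here $z_k$ are the unit tangents of the arcs leaving the vertex, and $H_k$ are
their curvatures with respect to the outer normal.

For large $N$, circumscribe an equiangular $N$-gon about $\Omega^*(0)$. Cut
off each corner symmetrically by an edge of length $\ell\leq N^{-2}$, with
$\ell$ much smaller than all sides. All exterior angles now equal
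$\gamma\coloneqq\pi/N$. Given a short edge, identify $\R^2$ with $\mathbb{C}$
so that this edge is $[0,\ell]$ and the polygon lies below it. The adjacent
long edge leaves $0$ in the direction $z_0=-e^{i\gamma}$, and $H_0=0$. Define
$\beta\in(0,\gamma/2)$ by $\sqrt2\sin\beta=\sin(\gamma/2)$, and let
\[
  \alpha_{1},\alpha_{5}\coloneqq\mp\frac{3\pi}4+\frac\gamma2-\beta,\qquad
  \alpha_{2},\alpha_{4}\coloneqq\mp\frac{\pi}4+\frac\gamma2+\beta,\qquad
  \alpha_3\coloneqq0.
\]
Let $\Gamma_k$ be the circular arc from $0$ to $\ell$ with initial direction
$z_k=e^{i\alpha_k}$, so that $\Gamma_3$ is the short edge. The lune between
$\Gamma_1$ and $\Gamma_2$ lies inside the polygon, since
$\alpha_1>\gamma-\pi$, and we remove it. The lune between $\Gamma_4$ and
$\Gamma_5$ lies outside, and we add it. Doing so at every short edge
defines~$\Omega_N$.

The curvature on $\Gamma_k$ is $H_k=(-1)^{k+1}2\ell^{-1}\sin\alpha_k$. Since
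$z_1^2+z_5^2=z_2^2+z_4^2=0$ and $z_3=1$,
\[
  \sum_{k=1}^5H_kz_k=\frac1{i\ell}\sum_{k=1}^5(-1)^{k+1}(z_k^2-1)=0,
\]
and by the choice of $\beta$,
\[
  \sum_{k=1}^5z_k=1+\sqrt2\,e^{i\gamma/2}\big(e^{i\beta}-e^{-i\beta}\big)
  =e^{i\gamma}=-z_0.
\]
This is~\eqref{eq:balance} at $0$, and by reflection it holds at $\ell$ as
well.

The lunes have total perimeter of order $N\ell\to0$. Thus
$\chi_{\Omega_N}\to\chi_{\Omega^*(0)}$ in $L^1$, and the perimeters converge.
Dilations by factors tending to $1$ make the perimeters equal and
preserve~\eqref{eq:balance}. It follows that
$\E(0)=\Ha^1(\partial^*\Omega_N)-\int_{\Omega_N}\nabla\cdot\xi\,dx\to0$ and
\[
  \F(t)\to\int_{\R^2}|\chi_{\Omega^*(0)}-\chi_{\Omega^*(t)}|\,
  |\vartheta(\cdot,t)|\,dx.
\]
This limit is zero for $t=0$. It is positive for small $t>0$, because
$H^*(\cdot,0)$ is not constant and hence $V^*(\cdot,0)\not\equiv0$.
\end{proof}

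\end{document}
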